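\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\eps}{\varepsilon}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\ldimm}{\underline{dim}_M}
\newcommand{\dima}[1][]{\operatorname{dim_A^{\,#1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Minkowski and Assouad dimensions of invariant measures}
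\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski and Assouad dimensions of a compact set are the infima of the corresponding dimensions of the measures it supports. We determine whether these variational principles survive when the set is a repeller or the attractor of an iterated function system and the measures must respect the dynamics. The Minkowski dimension is always attained by an ergodic measure. Gibbs measures, however, can all miss it by an arbitrarily large amount, even on strongly irreducible planar self-affine sets of dimension close to one. For the Assouad dimension the principle fails altogether: there is a strongly separated planar self-affine set which carries no invariant doubling measure. On sponges with separated projections, both dimensions are approximated by Bernoulli measures of iterates. These results answer questions of B\'ar\'any, Jurga, and Kolossv\'ary and of Fraser and Kolossv\'ary.
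\end{abstract}

\maketitle

\section{Introduction}

The dimension of a set is usually found by exhibiting a measure of that dimension. If the set comes from a dynamical system, then one wants the measure to be invariant, and preferably Gibbs, so that ergodic theory applies. For the Hausdorff dimension of a repeller, the existence of such an invariant measure was a long-standing problem (see \cite{GatzourasPeres1997}), which Das and Simmons \cite{DasSimmons2017} settled in the negative. We solve the corresponding problem for the Minkowski (or box) dimension and for the Assouad dimension. Without invariance, both have a variational principle. Falconer, Fraser, and K\"aenm\"aki \cite{FFK2023} defined the Minkowski dimension of a measure and proved that the Minkowski dimension of a compact set is the least dimension of a measure fully supported on it. The analogue for the Assouad dimension, with an infimum, is the theorem of Vol{$'$}berg and Konyagin \cite{VolbergKonyagin1987} on the existence of doubling measures.

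In the non-conformal case, Bernoulli measures are known to be insufficient. B\'ar\'any, Jurga, and Kolossv\'ary \cite{BJK2023} showed that the Minkowski dimension of a measure governs the running time of the chaos game, and that no Bernoulli measure attains the dimension of a Bedford--McMullen carpet with non-uniform fibres. They asked whether an invariant measure does; see \cite[\S 6]{BJK2023}. Fraser and Kolossv\'ary \cite{FraserKolossvary2023} found a similar gap for the Assouad dimension of Bara\'nski carpets, and asked whether invariant measures suffice in the plane; see \cite[\S 2.3]{FraserKolossvary2023}.

For the Minkowski dimension, the answer is positive in full generality. Every attractor of an iterated function system, every transitive repeller, and every Axiom A basic set carries an ergodic measure with the same upper and lower Minkowski dimensions as the set (Theorem \ref{thm:ergodic}). No separation or conformality is needed. The same measure drives a chaos game of optimal speed (Proposition \ref{thm:chaos}) and, if the set is doubling, attains the whole Assouad spectrum (Theorem \ref{thm:spectrum}). Thus the gap of Das and Simmons has no counterpart for the Minkowski dimension.

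Our two main results show that this principle is sharp in two respects. First, the measures of thermodynamic formalism cannot replace general ergodic measures. For every $\eps>0$, we construct a strongly separated and strongly irreducible planar self-affine set of dimension less than $1+\eps$ on which every Bernoulli, Markov, or Gibbs measure, for the system or any of its iterates, has Minkowski dimension at least $1/\eps$ (Theorem \ref{thm:gibbs}). This happens in a class of sets whose Hausdorff dimension is recovered from such measures, and it cannot happen in this class in dimension at most one. Second, the principle does not extend from the Assouad spectrum to the Assouad dimension. There is a strongly separated planar self-affine set, generated by three maps, on which no invariant measure is doubling (Theorem \ref{thm:doubling}). So the Vol{$'$}berg--Konyagin theorem has no dynamical version, and the question of Fraser and Kolossv\'ary has a negative answer for general carpets. Finally, we show that under the separation condition assumed in their paper the answer is positive, in every ambient dimension (Theorem \ref{thm:sponges}).

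\section{Minkowski dimension and ergodic measures}

Let $X$ be a compact metric space and let $B(x,r)$ denote the closed ball. For $A \subset X$, we write $N_r(A)$ for the largest number of pairwise disjoint balls of radius $r$ with centres in $A$. The upper and lower limits of $\log N_r(X)/(-\log r)$ as $r \downarrow 0$ are the \emph{upper and lower Minkowski dimensions} $\udimm(X)$ and $\ldimm(X)$. Following \cite{FFK2023}, for a fully supported Borel probability measure $\mu$ on $X$ we set
\begin{equation*}
  \udimm(\mu) = \limsup_{r \downarrow 0} \sup_{x \in X} \frac{\log\mu(B(x,r))}{\log r}, \qquad
  \ldimm(\mu) = \liminf_{r \downarrow 0} \sup_{x \in X} \frac{\log\mu(B(x,r))}{\log r}.
\end{equation*}
Both are taken to be infinite if $\mu$ is not fully supported. Summing over a packing gives
\begin{equation} \label{eq:easy}
  \udimm(X) \le \udimm(\mu) \quad\text{and}\quad \ldimm(X) \le \ldimm(\mu);
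\end{equation}
see \cite[Theorem 2.1]{FFK2023}.

A \emph{Markov coding} of $X$ is a H\"older continuous surjection $\pi \colon \Sigma \to X$, where $\Sigma$ is a one-sided or two-sided subshift defined by an irreducible transition matrix on a finite alphabet. We denote the left shift by $\sigma$, the length of a word $w$ by $|w|$, and its cylinder by $[w]$. A measure on $X$ is \emph{invariant} if it is the image $\pi\nu$ of a $\sigma$-invariant probability measure $\nu$, and \emph{ergodic} if $\nu$ can be chosen ergodic. Transitive repellers of expanding maps and basic sets of Axiom A diffeomorphisms have Markov codings which intertwine $\sigma$ with the map; see \cite{Bowen1975,PrzytyckiUrbanski2010}. In these cases an ergodic measure in our sense is invariant and ergodic for the map.

An \emph{iterated function system} is a tuple $(\fii_i)_{i=1}^N$ of contractions of a complete metric space. Its \emph{attractor} is the non-empty compact set $X$ with $X = \bigcup_i \fii_i(X)$. We write $\fii_w = \fii_{w_1} \circ \cdots \circ \fii_{w_n}$ for a word $w = w_1 \cdots w_n$. The attractor is always equipped with the Markov coding by the full shift given by $\pi(\omega) = \lim_{n\to\infty} \fii_{\omega_1\cdots\omega_n}(x)$. The system is \emph{strongly separated} if the sets $\fii_i(X)$ are pairwise disjoint.

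\begin{theorem} \label{thm:ergodic}
  If $X$ is a compact metric space with a Markov coding, then there is an ergodic measure $\mu$ on $X$ such that
  \begin{equation*}
    \udimm(\mu) = \udimm(X) \quad\text{and}\quad \ldimm(\mu) = \ldimm(X).
  \end{equation*}
  Moreover, $\mu$ can be chosen so that, for some constant $c>0$,
  \begin{equation} \label{eq:main-bound}
    \mu(B(x,r)) \ge \frac{c}{|\log r|^4} \max\biggl\{ \frac{1}{N_{r/8}(X)}, \frac{\mu(B(x,R))}{N_{r/8}(B(x,8R))} \biggr\}
  \end{equation}
  for all $x \in X$ and $0<r\le R\le\frac12$.
\end{theorem}

\begin{proof}
  By \eqref{eq:easy}, it suffices to find an ergodic measure satisfying \eqref{eq:main-bound}. A one-sided subshift is a H\"older factor of the corresponding two-sided subshift, so we may assume that $\Sigma$ is two-sided. Let $\WW_n$ be the set of admissible words on the coordinates $-\kappa n,\ldots,\kappa n$, where $\kappa \in \N$ is so large that $\diam \pi([w]) \le 2^{-n}$ for all $n \ge 1$ and $w \in \WW_n$. Let $E_n \subset X$ be a maximal set whose points are more than $2^{-n}$ apart. Then $\#E_n \le \#\WW_n$, and every point of $X$ is within distance $2^{-n}$ of $E_n$.

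  We call a pair $(n,z)$ with $z \in E_n$ a \emph{label}. For each label, choose $u(n,z) \in \WW_n$ with $z \in \pi([u(n,z)])$. Fix a symbol $a$. By irreducibility, there is a constant $C_1$ and, for each label, an admissible word $b(n,z)$ of length at most $C_1n$ which contains $u(n,z)$, begins with $a$, and can be followed by $a$. These \emph{blocks} can be concatenated freely.

  Let $\Lambda$ be the compact convex set of all sequences $\lambda = (\lambda_n)_{n \ge 1}$, where $\lambda_n$ is a probability vector on $E_n$, with the product topology. Given $\lambda \in \Lambda$, define a probability distribution on labels by
  \begin{equation*}
    q(n,z) = c_0n^{-3}\lambda_n(z), \qquad c_0^{-1} = \sum_{n \ge 1} n^{-3}.
  \end{equation*}
  Let $(\ell_i)_{i \in \Z}$ be independent labels with distribution $q$, and let $\xi \in \Sigma$ be the concatenation of the blocks $b(\ell_i)$, with $b(\ell_0)$ starting at the coordinate $0$. The mean length $L_\lambda = \mathbb{E}|b(\ell_0)|$ satisfies $1 \le L_\lambda \le 2C_1$. Define
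  \begin{equation} \label{eq:tower}
    \nu_\lambda(F) = L_\lambda^{-1}\, \mathbb{E}\, \#\{ 0 \le j < |b(\ell_0)| : \sigma^j\xi \in F \}
  \end{equation}
  for Borel sets $F \subset \Sigma$. This measure is a factor of the tower with the integrable height $|b(\ell_0)|$ over the Bernoulli shift on labels. Hence it is a $\sigma$-invariant ergodic probability measure; see \cite[\S 2.3]{Petersen1983}. If $\ell_0 = (n,z)$, then $\sigma^j\xi \in [u(n,z)]$ for at least one $j$ in \eqref{eq:tower}. Thus
  \begin{equation} \label{eq:block-mass}
    \nu_\lambda([u(n,z)]) \ge \frac{c_0}{2C_1} n^{-3}\lambda_n(z).
  \end{equation}

  The function $\lambda \mapsto \nu_\lambda([w])$ is continuous for every $w \in \WW_k$. Indeed, for $F=[w]$ the count in \eqref{eq:tower} depends only on the labels $\ell_i = (n_i,z_i)$ with $|i| \le \kappa k$, and it is at most $C_1n_0$. Its expectation is therefore a series, indexed by $(n_i)_{|i| \le \kappa k}$, of polynomials in $\lambda$ bounded by $C_1n_0\prod_i n_i^{-3}$. This series converges uniformly, as does the one defining $L_\lambda$.

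  For $1 \le k \le n$ and $w \in \WW_k$, the set
  \begin{equation*}
    E_n(w) = \{ z \in E_n : \dist(z,\pi([w])) \le 2^{1-k} \}
  \end{equation*}
  is non-empty. Denote the uniform distribution on a finite set $E$ by $U(E)$, and define a continuous map $\Psi \colon \Lambda \to \Lambda$ by
  \begin{equation*}
    \Psi(\lambda)_n = \frac{1}{n+1}\biggl( U(E_n) + \sum_{k=1}^n \sum_{w \in \WW_k} \nu_\lambda([w])\,U(E_n(w)) \biggr).
  \end{equation*}
  By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point $\lambda$. We show that $\mu = \pi\nu_\lambda$ satisfies \eqref{eq:main-bound}.

  Let $x \in X$ and $0<r\le R\le\frac12$. Choose integers $n$ and $k$ with $2^{1-n} \le r < 2^{2-n}$ and $2^{-k-1} < R \le 2^{-k}$. Then $1 \le k \le n \le 3\log_2(1/r)$. Pick $z \in E_n \cap B(x,2^{-n})$. Since $\pi([u(n,z)]) \subset B(x,r)$, it follows from \eqref{eq:block-mass} that
  \begin{equation} \label{eq:ball-mass}
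    \mu(B(x,r)) \ge \frac{c_0}{2C_1} n^{-3}\lambda_n(z).
  \end{equation}
  If $w \in \WW_k$ and $\pi([w])$ meets $B(x,R)$, then $z \in E_n(w)$ and $E_n(w) \subset B(x,2^{2-k}) \subset B(x,8R)$. The cylinders of these words have total $\nu_\lambda$-measure at least $\mu(B(x,R))$. As $\lambda = \Psi(\lambda)$, we get
  \begin{equation} \label{eq:lambda}
    \lambda_n(z) \ge \frac{1}{n+1} \max\biggl\{ \frac{1}{\#E_n}, \frac{\mu(B(x,R))}{\#(E_n \cap B(x,8R))} \biggr\}.
  \end{equation}
  The balls of radius $r/8$ centred at the points of $E_n$ are disjoint, so \eqref{eq:ball-mass} and \eqref{eq:lambda} give \eqref{eq:main-bound}.
\end{proof}

The idea of putting polynomially decaying mass on a net at each dyadic scale comes from the proof of \cite[Theorem 2.1]{FFK2023}. The tower makes the measure invariant, and the fixed point is needed only for the second term in \eqref{eq:main-bound}. Applied to Bedford--McMullen carpets, Theorem \ref{thm:ergodic} answers the question in \cite[\S 6]{BJK2023}. The two equalities in the theorem are distinct statements even for self-affine sets, whose Minkowski dimension need not exist by a recent result of Banaji \cite{Banaji2026}.

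Given an iterated function system with attractor $X$, a point $x_0 \in X$, and a sequence of indices $(i_k)_{k \ge 1}$, the \emph{chaos game} produces the points $x_k = \fii_{i_k}(x_{k-1})$. Let $T_r$ be the least $k$ such that the balls $B(x_0,r),\ldots,B(x_k,r)$ cover $X$. Clearly $T_r \ge N_r(X)-1$ for every sequence of indices. A stationary random sequence achieves this bound up to a logarithmic factor and a constant change of scale.

\begin{proposition} \label{thm:chaos}
  For every iterated function system there are a stationary ergodic process $(i_k)_{k \ge 1}$ and a constant $C$ such that, almost surely,
  \begin{equation*}
    T_r \le C|\log r|^6 N_{r/8}(X)
  \end{equation*}
  for all sufficiently small $r$ and all $x_0 \in X$.
\end{proposition}

\begin{proof}
  We keep the notation of the previous proof. Let $\omega$ have distribution $\nu_\lambda$ and set $i_k = \omega_{1-k}$. We realise $\omega$ on the tower, where the labels $\ell_{-1},\ell_{-2},\ldots$ are still independent with distribution $q$. By \eqref{eq:lambda}, $q(n,z) \ge c_0/(2n^4\#E_n)$. Put $J_n = n^6\#E_n$. The probability that some label $(n,z)$ with $z \in E_n$ is missing from $\ell_{-1},\ldots,\ell_{-J_n}$ is at most $\#\WW_n \exp(-c_0n^2/2)$, which is summable in $n$. By the Borel--Cantelli lemma and the law of large numbers, almost surely for all large $n$ no such label is missing and $\sum_{i=0}^{J_n} |b(\ell_{-i})| \le 2L_\lambda J_n$.

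  For such $n$ and every $z \in E_n$, there is $k$ with $\kappa n \le k \le 2L_\lambda J_n$ and $\sigma^{-k}\omega \in [u(n,z)]$. Then
  \begin{equation*}
    x_k = \fii_{\omega_{1-k}\cdots\omega_0}(x_0) \in \pi([u(n,z)]) \subset B(z,2^{-n}).
  \end{equation*}
  Hence $T_r \le 2L_\lambda J_n$ whenever $2^{1-n} \le r < 2^{2-n}$, and the claim follows.
\end{proof}

\section{Minkowski dimension and Gibbs measures}

In this section $\Sigma$ is a one-sided full shift. We say that a Borel probability measure $\nu$ on $\Sigma$ is \emph{weakly submultiplicative} if there are $p \in \N$ and a non-decreasing sequence $C_n \ge 1$ with $\log C_n = o(n)$ such that
\begin{equation} \label{eq:submult}
  \nu([uv]) \le C_{|u|+|v|}\,\nu([u])\,\nu([v])
\end{equation}
for all words $u$ and $v$ whose lengths are multiples of $p$. Invariance is not required. The class contains Bernoulli measures, stationary Markov and hidden Markov measures with finitely many states, Gibbs and weak Gibbs measures of continuous potentials, and Gibbs measures of submultiplicative potentials such as the singular value function. It contains the same measures for the iterates of the shift. It also contains every measure with one-sided exponential decay of correlations in the sense of \cite{BJK2023}, together with its time reversal.

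If an iterated function system consists of $N$ maps with Lipschitz constants at most $\roo<1$, then the uniform Bernoulli measure $\nu$ satisfies
\begin{equation} \label{eq:crude}
  \udimm(\pi\nu) \le \frac{\log N}{\log(1/\roo)},
\end{equation}
because every ball of radius $\roo^n\diam(X)$ centred in $X$ contains a set $\fii_w(X)$ with $|w|=n$. This bound ignores the geometry of $X$ and can be far larger than the dimension of the ambient space. We construct planar systems for which no weakly submultiplicative measure does substantially better.

Fix an integer $K \ge 2$ and put
\begin{equation*}
  M = K^2, \qquad a = M+1, \qquad \beta = 10a.
\end{equation*}
For $e \in \{0,1,2\}$ and $b = b_1\cdots b_K \in \{0,1\}^K$, let
\begin{equation*}
  \psi_{e,b}(x,y) = \biggl( \frac{x+e(a+y)}{\beta},\; \frac{y}{\beta^K} + \sum_{j=1}^K \frac{b_j}{\beta^j} \biggr),
  \qquad\text{and let}\qquad
  G = \frac{1}{\beta^2}\begin{pmatrix} 2 & 1 \\ 1 & 1 \end{pmatrix}.
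\end{equation*}
The system $\Phi_K$ consists of the maps $\fii_{e,b} = \psi_{e,b}$ with $e \in \{0,1\}$ and $b \in \{0,1\}^K$, and the single additional map $\fii_{2,0\cdots0} = \psi_{2,0\cdots0} \circ G$. It has $N = 2^{K+1}+1$ maps, and we denote its attractor by $X_K$. The last map serves only to make the system \emph{strongly irreducible}, which means that the linear parts preserve no finite union of lines through the origin.

\begin{lemma} \label{thm:system}
  The system $\Phi_K$ is strongly separated and strongly irreducible, its linear parts are invertible with norm at most $2/\beta$, and
  \begin{equation*}
    \dimh(X_K) = \dimm(X_K) \le 1+\frac{\log 2}{\log\beta}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $Q = [0,\frac14] \times [0,\frac2\beta]$. The second coordinate of $\psi_{e,b}$ is the composition of the $K$ maps $y \mapsto (y+b_j)/\beta$, each of which sends $[0,\frac2\beta]$ into itself. On $Q$, the first coordinate of $\psi_{e,b}$ takes values in $[ea/\beta,(ea+\frac12)/\beta] \subset [0,\frac14]$. Also $G(Q) \subset Q$. Hence all the maps $\psi_{e,b}$ and $\fii_{e,b}$ send $Q$ into itself, and $X_K \subset Q$. Images of $Q$ with different $e$ are separated horizontally. Images with different $b$ are separated vertically, since their heights are less than $\beta^{-K}$ and the sums $\sum_j b_j\beta^{-j}$ differ by at least $\beta^{-K}$.

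  The linear part of $\psi_{e,b}$ is
  \begin{equation*}
    A_e = \begin{pmatrix} \beta^{-1} & e\beta^{-1} \\ 0 & \beta^{-K} \end{pmatrix},
  \end{equation*}
  so the linear parts of $\Phi_K$ are $A_0$, $A_1$, and $A_2G$. Each has norm at most $2/\beta$ and determinant in $(0,\beta^{-K-1}]$. A finite set of lines preserved by $A_0$ consists of coordinate axes. But $A_1$ maps the vertical axis, and $A_2G$ the horizontal axis, to a line which is not an axis. Thus $\Phi_K$ is strongly irreducible.

  By B\'ar\'any, Hochman, and Rapaport \cite[Theorem 1.1]{BHR2019}, the Hausdorff and Minkowski dimensions of a strongly separated and strongly irreducible planar self-affine set equal its affinity dimension, provided that the linear parts, normalised to have determinant $\pm 1$, generate an unbounded group. The matrix $A_0$ ensures this. For $1 \le s \le 2$, the affinity dimension is at most $s$ if the numbers $\|A\|^{2-s}|\det A|^{s-1}$, one for each map of the system, have sum at most one; see \cite{Falconer1988}. For $s = 1+\log 2/\log\beta$, this sum is at most
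  \begin{equation*}
    2^{K+2} \cdot 2\beta^{-1}\beta^{-K(s-1)} = 8/\beta < 1. \qedhere
  \end{equation*}
\end{proof}

Write the $t$th letter of $\omega \in \Sigma$ as $\omega_t = (e_t, b_{K(t-1)+1}\cdots b_{Kt})$. In this way $\omega$ is described by a sequence of \emph{types} $(e_t)$ and a sequence of \emph{bits} $(b_j)$. Let $x(\omega)$ be the first coordinate of $\pi(\omega)$. A letter of type $1$ adds a shifted copy of the subsequent bits to the expansion of $x(\omega)$ in base $\beta$. Accordingly, define the integers
\begin{equation*}
  D_d(\omega) = ae_d + \sum_{t=1}^{d-1} e_tb_{(K-1)t+d}, \qquad d \ge 1.
\end{equation*}
The next lemma says that these digits can be read off from $x(\omega)$ as long as few copies have been added. No assumption is made on the sequence $\omega$ in it.

\begin{lemma} \label{thm:decoding}
  Suppose that the types $e_t'$ of $\omega' \in \Sigma$ all lie in $\{0,1\}$ and that $\sum_t e_t' \le M$. If $P \in \N$ and $\omega \in \Sigma$ satisfy $|x(\omega)-x(\omega')| \le \frac14\beta^{-P}$, then
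  \begin{equation*}
    e_d = e_d' \quad\text{and}\quad D_d(\omega) = D_d(\omega')
  \end{equation*}
  for all $d \in \{1,\ldots,P\}$.
\end{lemma}

\begin{proof}
  We first show that if $e_1,\ldots,e_{n-1} \in \{0,1\}$ and $e_1+\cdots+e_{n-1} \le M$, then
  \begin{equation} \label{eq:remainder}
    0 \le x(\omega) - \sum_{d=1}^n D_d(\omega)\beta^{-d} \le \tfrac12\beta^{-n}.
  \end{equation}
  Whatever the value of $e_n$ is, we have $\pi(\omega) = \psi_{\omega_1} \circ \cdots \circ \psi_{\omega_n}(x_n,y_n)$ for some $(x_n,y_n) \in Q$. For $t<n$, let $y_t$ be the second coordinate of $\psi_{\omega_{t+1}} \circ \cdots \circ \psi_{\omega_n}(x_n,y_n)$. Then
  \begin{equation*}
    x(\omega) = \sum_{t=1}^n e_t(a+y_t)\beta^{-t} + x_n\beta^{-n}.
  \end{equation*}
  The point $y_t$ is the image of $y_n$ under $K(n-t) \ge n-t$ maps of the form $y \mapsto (y+b_j)/\beta$. Therefore
  \begin{equation*}
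    y_t = \sum_{j=1}^{n-t} b_{Kt+j}\beta^{-j} + \eta_t\beta^{-(n-t)}
  \end{equation*}
  for some $\eta_t \in [0,\frac2\beta]$. Substituting this and writing $d = t+j$, we see that the middle expression in \eqref{eq:remainder} equals $\beta^{-n}(x_n + \sum_{t=1}^n e_t\eta_t)$. The bracket lies between $0$ and $\frac14 + 2(M+2)/\beta \le \frac12$, which proves \eqref{eq:remainder}.

  Now let $n \le P$ and assume that the claim holds for all $d<n$. Then \eqref{eq:remainder} applies to both $\omega$ and $\omega'$, and gives
  \begin{equation*}
    |D_n(\omega)-D_n(\omega')|\beta^{-n} \le \tfrac12\beta^{-n} + \tfrac14\beta^{-P} < \beta^{-n}.
  \end{equation*}
  Hence $D_n(\omega) = D_n(\omega')$. For both sequences, the sum in the definition of $D_n$ is at most $M<a$. Thus $e_n = \lfloor D_n(\omega)/a \rfloor = e_n'$, and the induction is complete.
\end{proof}

If a sum of bits is as large or as small as possible, then it determines every summand. We use this to find small balls which prescribe a very long word. The word repeats one long block many times, so there are few such balls and they do not affect the dimension of $X_K$. A weakly submultiplicative measure, however, loses mass at every repetition.

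\begin{theorem} \label{thm:gibbs}
  For every $\eps>0$ there is a strongly separated and strongly irreducible system of invertible affine contractions of $\R^2$, with rational coefficients, whose attractor $X$ satisfies
  \begin{equation*}
    \dimh(X) = \dimm(X) < 1+\eps,
  \end{equation*}
  while every weakly submultiplicative measure $\nu$ satisfies
  \begin{equation*}
    \ldimm(\pi\nu) \ge \max\biggl\{ \frac{1}{\eps},\; (1-\eps)\frac{\log N}{\log(1/\roo)} \biggr\}.
  \end{equation*}
  Here $N$ is the number of maps and $\roo$ is the largest norm of their linear parts.
\end{theorem}

\begin{proof}
  We show that, for the system $\Phi_K$ and every weakly submultiplicative $\nu$,
  \begin{equation} \label{eq:gibbs-goal}
    \ldimm(\pi\nu) \ge (K-1)\frac{\log 2}{\log\beta}.
  \end{equation}
  Since $\beta = 10(K^2+1)$ and $\log N/\log(1/\roo) \le (K+2)\log 2/\log(\beta/2)$, the theorem then follows from Lemma \ref{thm:system} by taking $K$ large.

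  Let $p$ and $C_n$ be as in \eqref{eq:submult}, and let $m$ be a multiple of $p$. For $v \in \{0,1\}^{Km}$, let $u$ be the word of length $m$ with bits $v$ and all types $0$, and let $u'$ be the same word with the type of the last letter changed to $1$. As $v$ varies, the cylinders $[u]$ and $[u']$ are all disjoint. We can therefore fix $v$ so that
  \begin{equation} \label{eq:light}
    \nu([u]) + \nu([u']) \le 2^{-Km}.
  \end{equation}
  Define
  \begin{equation*}
    \omega' = (u^{K-1}u')^M uuu\cdots, \qquad P = (M+K)Km, \qquad r_m = \tfrac14\beta^{-P},
  \end{equation*}
  and write $t_i = iKm$. The letters of $\omega'$ have type $1$ at the times $t_1,\ldots,t_M$ and type $0$ at all other times. The bits $(b_j')$ of $\omega'$ have period $Km$. In particular,
  \begin{equation} \label{eq:periodic}
    b'_{(K-1)t_i+d} = b'_d
  \end{equation}
  for all $i$ and $d$.

  Suppose that $\pi(\omega) \in B(\pi(\omega'),r_m)$. By Lemma \ref{thm:decoding}, the types of $\omega$ and $\omega'$ agree up to time $P$, and so do their digits. Writing $I_d = \{ 1 \le i \le M : t_i<d \}$ and using \eqref{eq:periodic}, we obtain
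  \begin{equation*}
    \sum_{i \in I_d} b_{(K-1)t_i+d} = \#I_d \cdot b_d'
  \end{equation*}
  for all $d \le P$. All the bits are $0$ or $1$, so each summand equals $b_d'$. By \eqref{eq:periodic} again,
  \begin{equation*}
    b_{(K-1)t_i+d} = b'_{(K-1)t_i+d}
  \end{equation*}
  whenever $1 \le i \le M$ and $t_i<d\le P$. Since $t_i+K^2m \le P$, we may let $d$ run through $(t_i,t_i+K^2m]$. The index $(K-1)t_i+d$ then runs through $(Kt_i,Kt_{i+1}]$, that is, through all the bits of the letters at the times in $(t_i,t_{i+1}]$. As $t_{M+1} \le P$, we conclude that
  \begin{equation*}
    \omega_t = \omega_t' \quad\text{for all } Km < t \le (M+1)Km.
  \end{equation*}

  This segment of $\omega'$ is a concatenation $w_1\cdots w_{MK}$ of words $w_j \in \{u,u'\}$. By \eqref{eq:submult} and \eqref{eq:light},
  \begin{equation*}
    \pi\nu(B(\pi(\omega'),r_m)) \le \sum_{|w|=Km} \nu([ww_1\cdots w_{MK}]) \le C_P^{MK}\,2^{-MK^2m}.
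  \end{equation*}
  The same bound holds for all radii in $(r_{m+p},r_m]$. Since $\log C_P = o(m)$ and $\log r_{m+p}/\log r_m \to 1$ as $m \to \infty$, it follows that
  \begin{equation*}
    \ldimm(\pi\nu) \ge \frac{MK^2\log 2}{(M+K)K\log\beta} = \frac{K^2}{K+1} \cdot \frac{\log 2}{\log\beta},
  \end{equation*}
  which implies \eqref{eq:gibbs-goal}.
\end{proof}

The theorem is sharp in two ways. By \eqref{eq:crude}, the factor $1-\eps$ cannot be replaced by anything larger than $1$. Also, the dimension of $X$ cannot be lowered to $1$: if a strongly separated and strongly irreducible planar self-affine set has dimension at most $1$, then the Gibbs measure of the singular value function attains its Minkowski dimension, as observed in \cite[\S 2.1]{BJK2023}. The mechanism in the proof is a form of the resonance between Cantor sets in a common base; see Peres and Shmerkin \cite{PeresShmerkin2009}.

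The Hausdorff dimension of the sets in Theorem \ref{thm:gibbs} is the supremum of the Hausdorff dimensions of Bernoulli measures of iterates; see \cite{BHR2019,MorrisShmerkin2019}. Thus the two dimensions of the set agree, but their variational principles behave differently. For the chaos game on these sets, \cite[Theorem 2.1]{BJK2023} shows that every driving measure with one-sided exponential decay of correlations has $T_r \ge r^{-1/\eps+o(1)}$ almost surely. The process in Proposition \ref{thm:chaos} has $T_r \le r^{-1-\eps}$ for all small $r$.

\section{Assouad spectrum and Assouad dimension}

The \emph{Assouad dimension} $\dima(X)$ is the infimum of those $s \ge 0$ for which there is $C \ge 1$ such that
\begin{equation*}
  N_r(B(x,R)) \le C(R/r)^s
\end{equation*}
for all $x \in X$ and $0<r<R<1$. For a fully supported measure $\mu$, the Assouad dimension $\dima(\mu)$ is defined in the same way by the inequality
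\begin{equation*}
  \mu(B(x,R)) \le C(R/r)^s\mu(B(x,r)).
\end{equation*}
Restricting to $R = r^\theta$, where $0<\theta<1$ is fixed, gives the \emph{Assouad spectra} $\dima[\theta](X)$ and $\dima[\theta](\mu)$. A set or a fully supported measure is \emph{doubling} if its Assouad dimension is finite. For a measure, this means that
\begin{equation*}
  \Delta_\mu(r) = \sup\biggl\{ \frac{\mu(B(x,2t))}{\mu(B(x,t))} : x \in X \text{ and } t \ge r \biggr\}
\end{equation*}
stays bounded as $r \downarrow 0$. By \cite{VolbergKonyagin1987}, $\dima(X)$ is the infimum of $\dima(\mu)$ over the fully supported measures on a compact space $X$.

For the spectrum, invariance costs nothing.

\begin{theorem} \label{thm:spectrum}
  If $X$ is a compact doubling metric space with a Markov coding, then the ergodic measure $\mu$ of Theorem \ref{thm:ergodic} satisfies
  \begin{equation*}
    \dima[\theta](\mu) = \dima[\theta](X)
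  \end{equation*}
  for all $0<\theta<1$, and $\Delta_\mu(r) = O(|\log r|^4)$ as $r \downarrow 0$.
\end{theorem}

\begin{proof}
  Since $X$ is doubling, $N_{r/8}(B(x,8R)) \le C\sup_{y \in X} N_r(B(y,R))$ for a constant $C$. Hence \eqref{eq:main-bound} gives
  \begin{equation*}
    \frac{\mu(B(x,R))}{\mu(B(x,r))} \le \frac{C}{c}|\log r|^4 \sup_{y \in X} N_r(B(y,R))
  \end{equation*}
  for all $x \in X$ and $0<r\le R\le\frac12$. Radii bounded away from zero affect only the constants, since $\mu$ is fully supported and $X$ is compact. Taking $R = 2r$ bounds $\Delta_\mu$, and taking $R = r^\theta$ gives $\dima[\theta](\mu) \le \dima[\theta](X)$. The opposite inequality holds for all fully supported measures on a doubling space by \cite[Proposition 4.3]{FFK2023}.
\end{proof}

It is natural to try to remove the logarithm and so reach the Assouad dimension. We now show that some power of the logarithm is unavoidable. Consider the maps
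\begin{equation} \label{eq:three-maps}
\begin{split}
  \fii_1(x,y) &= (\tfrac13x,\; \tfrac19y), \\
  \fii_2(x,y) &= (\tfrac13x+\tfrac29,\; \tfrac19y+\tfrac49), \\
  \fii_3(x,y) &= (\tfrac13x+\tfrac23,\; \tfrac19y+\tfrac89).
\end{split}
\end{equation}
They send $[0,1]^2$ into itself, and the images are at vertical distance at least $\frac13$ from each other. The attractor is therefore a repeller for the expanding map which equals $\fii_i^{-1}$ near the $i$th image, and our invariant measures are exactly the invariant measures of this map. The relevant feature is that $\fii_2$ preserves the line $x=\frac13$, which the first image touches from the left.

\begin{theorem} \label{thm:doubling}
  If $X$ is the attractor of \eqref{eq:three-maps}, then no invariant measure fully supported on $X$ is doubling. In fact, every such measure $\mu$ satisfies
  \begin{equation*}
    \Delta_\mu(r) \ge |\log r|^{1/8}
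  \end{equation*}
  for all sufficiently small $r$. In particular, $\dima(\mu) = \infty$, whereas $\dima(X) \le 2$.
\end{theorem}

\begin{proof}
  Fix an integer $k \ge 3$, and write $n = 2k$, $r_k = 9^{-n}/27$, and $\Gamma = \Delta_\mu(r_k)^7$. For a rectangle $S$, let $54S$ be the concentric rectangle dilated by the factor $54$. Since $54\sqrt2<2^7$, every closed square $S$ with centre in $X$ and half-side at least $r_k$ satisfies $\mu(54S) \le \Gamma\mu(S)$.

  We first use invariance to extend this to tall rectangles. For $z \in X$ and $0 \le l \le k$, let $S(z,l)$ be the closed rectangle with centre $z$, half-width $3^{-n}/27$, and half-height $9^{-l}/27$. We claim that
  \begin{equation} \label{eq:tall}
    \mu(54S(z,l)) \le \Gamma\mu(S(z,l)).
  \end{equation}
  Let $S = S(z,l)$ and $j = n-2l$. If $|w|=j$, then $\fii_w(S)$ is a square with centre in $\fii_w(X)$ and half-side $9^{-l-j}/27 \ge r_k$. The other sets $\fii_{w'}(X)$ with $|w'|=j$ are at vertical distance at least $3 \cdot 9^{-j}$ from $\fii_w(X)$. Hence $\fii_w(S) \cap X = \fii_w(S \cap X)$. As $\pi$ is a bijection, invariance gives $\mu(E) = \sum_{|w|=j} \mu(\fii_w(E))$ for all Borel sets $E \subset X$. Therefore
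  \begin{equation*}
    \mu(54S) \le \sum_{|w|=j} \mu(54\fii_w(S)) \le \Gamma\sum_{|w|=j} \mu(\fii_w(S \cap X)) = \Gamma\mu(S),
  \end{equation*}
  which is \eqref{eq:tall}.

  Consider the decreasing sets
  \begin{equation*}
    F_l = \{ (x,y) \in \fii_2^l(X) : |x-\tfrac13| \le 3^{-n} \}, \qquad 0 \le l \le k.
  \end{equation*}
  The point $(1,1)$ is fixed by $\fii_3$ and so belongs to $X$. The point $z_l = \fii_2^l \circ \fii_1(1,1)$ lies in $\fii_2^l(X)$ and on the line $x = \frac13$. Since $\fii_2^l(X)$ has height at most $9^{-l}$, we have $F_l \subset 54S(z_l,l)$. By the vertical separation, $S(z_l,l) \cap X \subset \fii_2^l \circ \fii_1(X)$, and hence $S(z_l,l) \cap X \subset F_l \setminus F_{l+1}$ for $l<k$. Thus \eqref{eq:tall} gives $\mu(F_{l+1}) \le (1-\Gamma^{-1})\mu(F_l)$, and so
  \begin{equation} \label{eq:upper}
    \mu(F_k) \le e^{-k/\Gamma}\mu(F_0).
  \end{equation}

  For a bound in the other direction, we look to the right of the line. If $(x,y) \in X$ and $\frac13 < x \le \frac13+3^{-i}$ with $i \ge 2$, then $(x,y)$ lies in neither $\fii_1(X)$ nor $\fii_3(X)$. So it lies in $\fii_2(X)$, and its preimage under $\fii_2$ satisfies the same inequalities with $i-1$ in place of $i$. By induction,
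  \begin{equation*}
    \{ (x,y) \in X : \tfrac13 < x \le \tfrac13+3^{-n} \} \subset \fii_2^{n-1}(X) \subset \fii_2^k(X).
  \end{equation*}
  The point $z = \fii_2^n(1,1)$ has first coordinate $\frac13+\frac23 \cdot 3^{-n}$. Consequently $S(z,0) \cap X \subset F_k$ and $F_0 \subset 54S(z,0)$. By \eqref{eq:tall},
  \begin{equation} \label{eq:lower}
    \mu(F_k) \ge \Gamma^{-1}\mu(F_0).
  \end{equation}

  We have $\mu(F_0)>0$ because $\mu$ is fully supported. Hence \eqref{eq:upper} and \eqref{eq:lower} give $\Gamma\log\Gamma \ge k$, and so $\Delta_\mu(r_k) \ge (k/\log k)^{1/7}$. Since $\Delta_\mu$ is non-increasing and $|\log r_k|$ is comparable to $k$, the theorem follows.
\end{proof}

Bedford--McMullen carpets without a doubling Bernoulli measure were known before; see \cite{FraserHowroyd2017,LiWeiWen2016}. In those examples the pieces touch, and the masses on the two sides of a common edge decay at different rates. In Theorem \ref{thm:doubling} the pieces are disjoint, and the obstruction applies to all invariant measures.

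\section{Separated sponges}

The examples in the two previous sections are strongly separated, but their projections overlap. We finish by showing that, for diagonal systems with separated projections, neither phenomenon occurs.

Let $(\fii_i)_{i=1}^N$ be distinct affine contractions of $[0,1]^d$ into itself with invertible diagonal linear parts. The attractor is called a \emph{sponge}. Let $\roo_{w,j}$ be the contraction ratio of $\fii_w$ in the $j$th coordinate, with $\roo_{w,j}=1$ for the empty word, and put
\begin{equation*}
  J(w,r) = \{ j \in \{1,\ldots,d\} : \roo_{w,j}>r \}.
\end{equation*}
Denote the projection onto the coordinates in $J$ by $P_J$. We say that the sponge is \emph{separated} if, for every non-empty set $J$ of the form $J(w,r)$ and all $i$ and $i'$, either $P_J \circ \fii_i = P_J \circ \fii_{i'}$ or the images of $[0,1]^d$ under these two maps are disjoint. This follows from the very strong separation of principal projections condition assumed in \cite{FraserKolossvary2023}, since $J(w,r)$ is an initial segment of one of the orderings used there. Taking $J = \{1,\ldots,d\}$ shows that a separated sponge is strongly separated.

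\begin{theorem} \label{thm:sponges}
  If $X \subset \R^d$ is a separated sponge and $\eps>0$, then there is a Bernoulli measure $\nu$ for an iterate of the system such that $\mu = \pi\nu$ satisfies
  \begin{equation*}
    \udimm(\mu) \le \udimm(X)+\eps \quad\text{and}\quad \dima(\mu) \le \dima(X)+\eps.
  \end{equation*}
  There is also an ergodic measure on $X$ satisfying both inequalities.
\end{theorem}

\begin{proof}
  Fix $n \in \N$. The permutations of the $n$ positions act on the words of length $n$. Let $T \le (n+1)^N$ be the number of orbits. Give every orbit the weight $1/T$, divided equally among its words, and let $\nu$ be the corresponding Bernoulli measure on sequences $\omega = w_1w_2\cdots$ of words of length $n$.

  For $J \subset \{1,\ldots,d\}$, write $w \sim_J w'$ if, at each position, the letters of $w$ and $w'$ give the same map $P_J \circ \fii_i$. Let $p_J(w)$ be the weight of the $\sim_J$-class of $w$, and let $O_J(w)$ be the number of $\sim_J$-classes which meet the orbit of $w$. The permutations act transitively on these classes and preserve weights. The union of the classes has weight between $1/T$ and $1$. Therefore
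  \begin{equation} \label{eq:types}
    \frac{1}{TO_J(w)} \le p_J(w) \le \frac{1}{O_J(w)}.
  \end{equation}
  Transitivity also shows that if $J \subset J'$, then the $\sim_J$-class of $w$ contains exactly $O_{J'}(w)/O_J(w)$ of the $\sim_{J'}$-classes which meet the orbit of $w$.

  For $\omega = w_1w_2\cdots$ and $0<r\le1$, put $J_k(r) = J(w_1\cdots w_{k-1},r)$ and
  \begin{equation*}
    \QQ(\omega,r) = \{ w_1'w_2'\cdots : w_k' \sim_{J_k(r)} w_k \text{ for all } k \ge 1 \}.
  \end{equation*}
  The sets $J_k(r)$ decrease in $k$ and are eventually empty. There is $0<\gamma\le1$, depending only on the system and $n$, such that
  \begin{equation} \label{eq:cubes}
    \pi^{-1}(B(\pi(\omega),\gamma r)) \subset \QQ(\omega,r) \subset \pi^{-1}(B(\pi(\omega),\sqrt{d}\,r)).
  \end{equation}
  Indeed, if $\omega' \in \QQ(\omega,r)$, then in each coordinate the maps of $\omega$ and $\omega'$ agree until they have contracted by a factor of at most $r$. This gives the second inclusion. If $\omega' \notin \QQ(\omega,r)$, then consider the first letter at which the defining condition fails, and suppose that it lies in the $k$th word. The earlier maps agree on the coordinates in $J_k(r)$, and their composition has ratio greater than $r\min_{i,j}\roo_{i,j}^n$ in each of these coordinates. The two maps at this letter have disjoint images under $P_{J_k(r)}$, and the distance between these images is bounded below by a constant. This gives the first inclusion.

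  Let $0<r<R\le1$ and $x = \pi(\omega)$. Then $J_k(R) \subset J_k(r)$ for all $k$. Put $m_k = O_{J_k(r)}(w_k)/O_{J_k(R)}(w_k)$ and $\roo = \max_{i,j}\roo_{i,j}$. The number of indices $k$ with $J_k(R) \ne J_k(r)$ is at most
  \begin{equation*}
    d\biggl( 1+\frac{\log(R/r)}{n\log(1/\roo)} \biggr).
  \end{equation*}
  Since $\nu(\QQ(\omega,r)) = \prod_k p_{J_k(r)}(w_k)$, applying \eqref{eq:types} at these indices gives
  \begin{equation} \label{eq:ratio}
    \frac{\nu(\QQ(\omega,R))}{\nu(\QQ(\omega,r))} \le T^d\Bigl( \frac Rr \Bigr)^{\eps_n} \prod_k m_k,
    \qquad\text{where } \eps_n = \frac{d\log T}{n\log(1/\roo)}.
  \end{equation}
  For each $k$, choose $m_k$ permutations of $w_k$ which are $\sim_{J_k(R)}$-equivalent to $w_k$ and pairwise not $\sim_{J_k(r)}$-equivalent. Concatenating them in all possible ways gives $\prod_k m_k$ sequences in $\QQ(\omega,R)$. Permuting a word does not change its contraction ratios, so all these sequences have the same sets $J_k(r)$ as $\omega$. By \eqref{eq:cubes}, their images under $\pi$ lie in $B(x,\sqrt{d}R)$ and are more than $\gamma r$ apart. Hence $\prod_k m_k \le N_{\gamma r/2}(B(x,\sqrt{d}R))$. Together with \eqref{eq:cubes} and \eqref{eq:ratio}, this yields
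  \begin{equation*}
    \frac{\mu(B(x,\gamma R))}{\mu(B(x,\sqrt{d}\,r))} \le T^d\Bigl( \frac Rr \Bigr)^{\eps_n} N_{\gamma r/2}(B(x,\sqrt{d}R)).
  \end{equation*}
  The measure $\mu$ is fully supported, so $\mu(B(x,\gamma))$ is bounded away from zero on $X$. It follows that $\dima(\mu) \le \dima(X)+\eps_n$ and, by taking $R=1$, that $\udimm(\mu) \le \udimm(X)+\eps_n$. As $\eps_n \to 0$, the first claim is proved.

  The measure $\frac1n\sum_{j=0}^{n-1}\sigma^j\nu$ is $\sigma$-invariant and ergodic. Each $\pi(\sigma^j\nu)$ is a combination, with positive coefficients, of the measures $\fii_u\mu$ with $|u| = n-j$. These are bi-Lipschitz images of $\mu$ on disjoint compact sets which cover $X$. Thus $\pi(\sigma^j\nu)$ has the same upper Minkowski and Assouad dimensions as $\mu$. The inequalities defining these dimensions are preserved under averaging, which proves the second claim.
\end{proof}

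The weights in the proof are those of universal coding in information theory; see \cite{Csiszar1998}. The method of types was applied to the dimensions of sponges by Kolossv\'ary \cite{Kolossvary2023}. For Lalley--Gatzouras sponges with the very strong separation condition, Howroyd \cite{Howroyd2019} showed that a Bernoulli measure of the original system attains the Assouad dimension. Theorem \ref{thm:sponges} shows that the gap found by Fraser and Kolossv\'ary for Bara\'nski carpets closes on passing to iterates, in contrast to the gaps in Theorems \ref{thm:gibbs} and \ref{thm:doubling}.

The examples in those two theorems rely on exact alignments. We do not know whether either conclusion can hold on an open set of affine systems, or whether the conclusion of Theorem \ref{thm:doubling} can hold for a strongly irreducible system.

\end{document}
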